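\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate{label=\textnormal{(\arabic*)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\separate}{\bigskip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Random mosaics and relation algebras]{Random mosaics and the representability of finite hypergroups and relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maddux asked whether almost all finite relation algebras are representable. We show that almost none are: among relation algebras with $n$ atoms, the representable ones form a proportion $2^{-(\log n)^{3+o(1)}}$. The same estimate holds for finite hypergroups, so almost no finite hypergroup comes from double cosets or from an association scheme. The proof takes place in the larger class of mosaics, where associativity is not required and the relations $c\in a\star b$ can be chosen independently.
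\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many familiar hypergroups record the way in which a family of binary relations composes. This is true of:
\begin{itemize}
\item the double cosets of a subgroup in a group,
\item conjugacy classes, and more generally the orbits of a group of automorphisms, and
\item the relations of an association scheme~\cite{Zieschang}.
\end{itemize}
Hypergroups that arise from binary relations are called \emph{representable} (Definition~\ref{def:rep}). Finite hypergroups are the atom structures of finite integral relation algebras, and under this dictionary the notion becomes Tarski's representability of relation algebras~\cite{Comer}.

Lyndon~\cite{Lyndon} found the first nonrepresentable relation algebra, and Monk~\cite{Monk} showed that no finite set of axioms excludes all such algebras. One would like to know whether they are the exception or the rule. Maddux~\cite{Maddux85} enumerated the finite integral relation algebras asymptotically, and proved that each equation valid in all representable algebras holds in almost all of them. He asked whether almost all finite relation algebras are in fact representable~\cite{Maddux94}; see also~\cite[Chapter~21]{HH}. Koussas~\cite{Koussas} later showed that almost all finite relation algebras are symmetric and integral, and that their atom structures obey a first-order zero-one law. The standard source of representations, a flexible atom, accounts for a proportion $2^{-\Theta(n^2)}$ of the algebras with $n$ atoms. We know of no earlier result that decides Maddux's question. A related question for hyperfields, in which one compares with the much smaller class of quotients of fields, was settled by Le and Lowen~\cite{LeLowen}.

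We use the language of Nakamura and Reyes~\cite{NR}, who study hypergroups among \emph{mosaics}, which need not be associative and may have empty products. They use this freedom to obtain limits, colimits and free objects. We use it to obtain independence. The mosaics with a given underlying set and inversion form a Boolean cube, in which each relation $c\in a\star b$ can be adjoined or deleted together with its reversals. Associativity returns with high probability, but representability does not. The counterpart of mosaics for relation algebras, the nonassociative algebras of~\cite{Maddux82}, already underlies the enumerations cited above.

\separate

Our main result answers Maddux's question and determines the order of decay. Logarithms are to base~$2$.

\begin{theorem}\label{thm:main}
Let $r_n$ be the proportion of representable algebras among the isomorphism classes of relation algebras with $n+1$ atoms. For all sufficiently large $n$,
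\[
2^{-(100\log n)^3}\ \le\ r_n\ \le\ 2^{-(\log n)^3/(\log\log n)^{41}}.
\]
The same bounds hold for hypergroups and for canonical hypergroups with $n+1$ elements, whether labelled or counted up to isomorphism.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:counting} reduces each statement to one about a random mosaic. The upper bound then follows from Lemma~\ref{lem:star}, Proposition~\ref{prop:typical} and Theorem~\ref{thm:obstruction}. The lower bound follows from Theorem~\ref{thm:lower}.
\end{proof}

No restriction is placed on the size of a representation. With Example~\ref{ex:examples}, this gives the following.

\begin{corollary}
Almost no finite hypergroup is a double coset hypergroup, an orbit hypergroup, or the hypergroup of an association scheme, even if infinite groups and schemes are allowed.
\end{corollary}

The obstruction already appears in the neighborhood of one point. A representation of a hypergroup with $n$ nonidentity elements contains a point together with one neighbor of each color. We prove that, almost always, the edges among these $n$ neighbors cannot be colored consistently. The size of this configuration grows with $n$, as Maddux's theorem on equations leads one to expect.

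Two familiar techniques enter the proof. Lemma~\ref{lem:rainbow} finds a rainbow subgraph by sampling, as in Babai's anti-Ramsey theorem~\cite{Babai}. The second step of Theorem~\ref{thm:obstruction} is a counting version of the method of conditioning until correlations disappear~\cite{RT}.

\section{A brief overview of mosaics and their representations}

A \emph{mosaic}~\cite{NR} is a set $M$ with an operation $\star$ whose values are subsets of $M$, an element $e$ with $e\star a=a\star e=\{a\}$ for all $a$, and an inversion $a\mapsto a^{-1}$ such that
\[
c\in a\star b\implies a\in c\star b^{-1}\ \text{ and }\ b\in a^{-1}\star c.
\]
The inversion is an involution, and $e\in a\star b$ exactly when $b=a^{-1}$. A \emph{hypergroup} is an associative mosaic, and it is \emph{canonical} if it is commutative.

Fix a set $\Omega$ of $n$ \emph{colors}, and consider mosaics on $\Omega\sqcup\{e\}$. Call $(a,b,c)\in\Omega^3$ a \emph{cycle} if $c^{-1}\in a\star b$. The displayed axiom says that the set of cycles is invariant under the action of $S_3$ generated by
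\begin{equation}\label{eq:action}
(a,b,c)\mapsto(b,c,a),\qquad (a,b,c)\mapsto(c^{-1},b^{-1},a^{-1}).
\end{equation}
Conversely, every involution of $\Omega$ and every union of orbits define a mosaic.

A mosaic is \emph{symmetric} if its inversion is the identity. The orbits are then the three-element multisets of colors, which we write as $abc$ and call \emph{triples}. There are $T=\binom{n+2}{3}$ of them. Thus each set $\cH$ of triples determines a commutative mosaic $M_\cH$. Throughout, a \emph{random} $\cH$ contains each triple independently with probability $1/2$.

\subsection{Representations and some examples}

\begin{definition}\label{def:rep}
A \emph{representation} of a mosaic $M$ is a nonempty set $X$ with a map $c\colon X\times X\to M$ such that, for all $x,y\in X$ and $a,b\in M$:
\begin{itemize}
\item $c(x,y)=e$ if and only if $x=y$, and $c(y,x)=c(x,y)^{-1}$;
\item $c(x,y)\in a\star b$ if and only if there is $z\in X$ with $c(x,z)=a$ and $c(z,y)=b$.
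\end{itemize}
\end{definition}

We use the following standard dictionary~\cite{Comer,Maddux06}. Taking power sets gives a bijection between isomorphism classes of finite hypergroups and isomorphism classes of finite relation algebras whose identity is an atom. Such an algebra is representable if and only if its hypergroup has a representation.

\begin{example}\label{ex:examples}
The hypergroup of double cosets of $K$ in $G$ is represented on $G/K$ by $c(xK,yK)=Kx^{-1}yK$. If a group acts on a group $A$ by automorphisms, the orbit hypergroup is represented on $A$ by letting $c(x,y)$ be the orbit of $x^{-1}y$. The hypergroup of an association scheme is represented on the points of the scheme.
\end{example}

Only a small part of a representation will be needed for the upper bound.

\begin{definition}
A \emph{star coloring} over $\cH$ assigns a color $c(i,j)\in\Omega$ to each unordered pair of distinct elements of $\Omega$, in such a way that for distinct $i,j,l$:
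\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item the triple formed by $i$, $j$ and $c(i,j)$ lies in $\cH$;
\item the triple formed by $c(i,j)$, $c(i,l)$ and $c(j,l)$ lies in $\cH$.
\end{enumerate}
\end{definition}

Elements of $\Omega$ play two roles here. We call them \em{vertices} \upshape when they are arguments of $c$, and colors when they are its values.

\begin{lemma}\label{lem:star}
If $M_\cH$ has a representation, then there is a star coloring over $\cH$.
\end{lemma}

\begin{proof}
Fix a point $x$. Since $e\in i\star i$, for each $i\in\Omega$ there is a point $z_i$ with $c(x,z_i)=i$. These points are distinct. Give the pair $\{i,j\}$ the color $c(z_i,z_j)$. The triangles $xz_iz_j$ yield (S1), and the triangles $z_iz_jz_l$ yield (S2).
\end{proof}

\subsection{Reduction to a random mosaic}

Let $\pi_n$ be the probability that $M_\cH$ has a representation when $\cH$ is random. The next proposition is essentially contained in~\cite{Maddux85,Koussas}. We give a proof because we need the error term.

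\begin{proposition}\label{prop:counting}
Each of the proportions in Theorem~\ref{thm:main} equals $\pi_n+O(2^{-n/3})$.
\end{proposition}

\begin{proof}
Suppose that an involution of $\Omega$ has $p$ transpositions. By Burnside's lemma, the action~\eqref{eq:action} has
\[
\tfrac16\bigl(n^3+3(n-2p)n+2n\bigr)=T-pn
\]
orbits. There are at most $n^{2p}$ such involutions. Hence there are $2^T$ symmetric mosaics on $\Omega\sqcup\{e\}$, and $O(n^22^{T-n})$ others.

For random $\cH$, with probability at least $1-n^4(3/4)^{n-4}$, any four colors $a,b,c,d$ admit a color $f$ with $abf,cdf\in\cH$. In that case $(a\star b)\star c$ and $a\star(b\star c)$ both contain $\Omega$, for all colors $a,b,c$. Each contains $e$ exactly when $abc\in\cH$. So $M_\cH$ is associative with probability $1-O(2^{-n/3})$. This settles the labelled cases.

Now fix an involution and a permutation $\sigma$ of $\Omega$ commuting with it, with $\sigma a\ne a$ for some $a$. Let $b,c\notin\{\sigma a,(\sigma a)^{-1}\}$. If $\sigma$ preserves the orbit of $(a,b,c)$, then comparing first entries forces $(\sigma a,\sigma b,\sigma c)=(a^{-1},c^{-1},b^{-1})$, so that $b$ determines $c$. Thus $\sigma$ moves at least $(n-2)(n-3)/6$ orbits. It follows that at most
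\[
(n!)^2\,2^{T-(n-2)(n-3)/12}
\]
mosaics have a nontrivial automorphism. This is at most $2^{-n}\cdot 2^T/n!$ for large $n$. Every other isomorphism class has exactly $n!$ labelled members, which settles the unlabelled cases for hypergroups.

Finally, consider relation algebras with $n+1$ atoms, at least two of which lie below the identity. Such an algebra is determined by its identity atoms, the converse map, the left and right identity atom of each atom, and a union of orbits~\eqref{eq:action} on at most $n-1$ remaining atoms. So there are at most $2^{T-\binom{n+1}{2}+O(n\log n)}$ of them, which is again negligible.
\end{proof}

\section{Colorings over a random mosaic}

From now on $n$ is sufficiently large. Write $[r]=\{1,\dots,r\}$, and put
\begin{gather*}
L=\log n,\qquad \lambda=\lceil(\log L)^2\rceil,\qquad k_0=\lceil 40L\rceil,\qquad d=\lceil L\rceil^5,\qquad k=\lceil L\rceil^7,\\
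h=\lambda^5,\qquad \ell=\lfloor L/\lambda^4\rfloor,\qquad \ell'=\lfloor \ell/4\rfloor,\qquad m=\lfloor L/\lambda^{15}\rfloor,\qquad m'=\lfloor m/(6\lambda)\rfloor.
\end{gather*}
Note that $\lambda$ grows faster than $\log L$, but more slowly than every positive power of~$L$.

\subsection{Typical sets of triples}

All of the probability theory concerning $\cH$ is contained in four properties. The first, second and fourth exclude configurations that have a short description but require many triples. The third allows us to forbid colors on edges.

\begin{definition}
A set $\cH$ of triples is \emph{typical} if the following hold.
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item No graph with $k_0$ vertices and at least $\frac15\binom{k_0}{3}$ triangles has an injective edge coloring by $\Omega$ under which every triangle gives a triple in $\cH$.
\item There is no choice of
\begin{itemize}
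\item distinct colors $w_{qi}$ for $q\in[\lambda]$ and $i\in[k]$,
\item sets $D_1,\dots,D_k$ of at most $d$ colors each, and
\item a graph on $[k]$ with at least $\frac14\binom k2$ edges $ii'$, colored by $\chi_{ii'}\in D_i\cup D_{i'}$,
\end{itemize}
such that $w_{qi}w_{qi'}\chi_{ii'}\in\cH$ for every $q$ and every edge $ii'$.
\item Let $I\subseteq\Omega$ with $|I|\ge n^{1/2}$, and for each $i\in I$ let $D_i$ be a set of at most $\lambda$ colors. Write $I_S=\{i\in I\mid D_i\cap S=\varnothing\}$. Then all but at most $n^{1/4}$ elements $l\in\Omega$ have the following property. Whenever $|S|\le L/50$ and $|I_S|\ge n^{-1/20}|I|$, at least $2^{-|S|-\lambda-1}|I_S|$ elements $i\in I_S\setminus\{l\}$ satisfy
\[
lis\notin\cH\quad\text{for all }s\in S\cup D_i.
\]
\item There is no choice of distinct colors $w_{qp}$ for $q\in[h]$ and $p\in[m']$, sets $P_1,\dots,P_h$ of $\ell$ colors, and sets $U_1,\dots,U_{m'}$ of $\ell'$ colors, such that $w_{qp}su\in\cH$ for at least $3/4$ of the quadruples $(q,p,s,u)$ with $s\in P_q$ and $u\in U_p$.
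\end{enumerate}
\end{definition}

We recall the bounded differences inequality~\cite{McDiarmid}. Suppose that $Z$ is a function of finitely many independent variables, and that changing the $i$th variable changes $Z$ by at most $b_i$. Then for $t>0$, each of the events $Z\ge\E Z+t$ and $Z\le \E Z-t$ has probability at most $\exp(-2t^2/\sum b_i^2)$.

\begin{proposition}\label{prop:typical}
A random $\cH$ is typical with probability at least $1-2^{-L^3/\lambda^{20}}$.
\end{proposition}

\begin{proof}
(T1) There are at most $(n+1)^{\binom{k_0}{2}}$ colored graphs. Under an injective coloring, distinct triangles give distinct triples. Since $\frac15\binom{k_0}{3}\ge(2L+1)\binom{k_0}{2}$, the probability of failure is at most $2^{-L\binom{k_0}{2}}\le 2^{-L^3}$.

(T2) The number of choices is at most
\[
n^{\lambda k}(n+1)^{kd}(2d+1)^{\binom k2}=2^{O(k^2\log L)}.
\]
A triple contains at most three pairs $\{w_{qi},w_{qi'}\}$, and such a pair determines $q$ and the edge. So each choice requires at least $\frac{\lambda}{12}\binom k2$ distinct triples. As $\lambda/\log L\to\infty$, the probability of failure is at most $2^{-k^2}\le 2^{-L^3}$.

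(T3) Fix $I$ and the $D_i$. Fix also $g=\lfloor n^{1/4}\rfloor+1$ distinct elements $l$, and for each of them a set $S_l$ satisfying the two size conditions. Let $Z$ count the pairs $(l,i)$ with $i\in I_{S_l}\setminus\{l\}$ and $lis\notin\cH$ for all $s\in S_l\cup D_i$. Put
\[
\mu=\sum_l 2^{-|S_l|-\lambda}|I_{S_l}|\ \ge\ g|I|n^{-0.08}.
\]
Then $\E Z\ge 3\mu/4$. If each $S_l$ witnesses the failure of the property at $l$, then $Z<\mu/2$. The variable $Z$ depends on at most $g|I|L$ triples, and each of them affects at most six pairs. Therefore
\[
\Pr(Z<\mu/2)\le\exp\left(-\frac{\mu^2}{288\,g|I|L}\right)\le\exp(-|I|n^{0.08}).
\]
For a given value of $|I|$, the number of choices is at most
\[
n^{|I|}(n+1)^{\lambda|I|+gL}\le\exp(|I|L^2).
\]
Summing over $|I|\ge n^{1/2}$ bounds the probability of failure by $\exp(-n^{1/2})$.

(T4) The number of quadruples is
\[
N=hm'\ell\ell'=(1+o(1))\frac{L^3}{24\lambda^{19}}.
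\]
Because the $w_{qp}$ are distinct, the ordered triple $(w_{qp},s,u)$ determines the quadruple. So each triple comes from at most six quadruples, and the squares of these multiplicities sum to at most $6N$. A given choice thus succeeds with probability at most $\exp(-N/48)$. The logarithm of the number of choices is at most
\[
L(hm'+h\ell+m'\ell')=N\left(\frac{L}{\ell\ell'}+\frac{L}{m'\ell'}+\frac{L}{h\ell}\right)=o(N).
\]
So the probability of failure is at most $2^{-N/50}\le 2^{-2L^3/\lambda^{20}}$.
\end{proof}

\subsection{Rainbow subgraphs and popular colors}

In this subsection $\cH$ is typical and $c$ is a star coloring over $\cH$. We first show that $c$ cannot use too great a variety of colors at a few vertices.

\begin{lemma}\label{lem:rainbow}
There do not exist distinct vertices $l_1,\dots,l_\lambda$ and a set $K$ of $k$ further vertices such that the $\lambda k$ colors $c(l_q,i)$, for $q\in[\lambda]$ and $i\in K$, are all distinct.
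\end{lemma}

\begin{proof}
Suppose that they exist. For $i\in K$, let $D_i$ be the set of colors that join $i$ to at least $k/d$ vertices of $K$. Then $|D_i|\le d$. Call a pair $ii'$ in $K$ \emph{common} if $c(i,i')\in D_i\cup D_{i'}$, and \emph{rare} otherwise. If at least a quarter of the pairs were common, then (S2) would contradict (T2), with $w_{qi}=c(l_q,i)$. So more than $3/4$ of the pairs are rare. Consequently more than $1/4$ of the triangles in $K$ have three rare edges.

Choose a uniformly random sequence of $k_0$ distinct vertices of $K$, and let $\Gamma$ be the graph of rare pairs among them. The proportion of triangles belonging to $\Gamma$ has mean greater than $1/4$. Hence it is at least $1/5$ with probability at least $1/16$.

Next fix two distinct pairs of positions in the sequence. Reveal the vertices in these positions, ending with a position that lies in the second pair only. If both pairs are to be rare and of the same color, the last vertex must be joined to a known vertex $i$ by a known color outside $D_i$. This has probability at most $(k/d)/(k-3)\le 2/d$. So two edges of $\Gamma$ share a color with probability at most $2k_0^4/d=o(1)$.

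Some outcome $\Gamma$ is therefore injectively colored and has at least $\frac15\binom{k_0}{3}$ triangles. By (S2), this contradicts (T1).
\end{proof}

For a vertex $j$, a set $I$ of vertices and a color $s$, write
\[
I(j,s)=\{i\in I\setminus\{j\}\mid c(j,i)=s\}.
\]
Given a positive integer $a$, we say that $s$ is \emph{$a$-popular at $j$ on $I$} if
\[
|I(j,s)|\ge 2^{-4\lambda^2a}|I|.
\]
A set of vertices is \emph{large} if it has at least $n^{2/3}$ elements.

The next lemma says that most vertices have many popular colors on a large set. It also says that a short list of colors serves for many large sets at once.

\begin{lemma}\label{lem:popular}
Let $1\le a\le L/\lambda^4$ be an integer, and let $\cI$ be a nonempty indexed family of at most $n^{1/10}$ large sets. Then all but at most $n^{2/5}$ vertices $l$ have the following property. There is a set $F$ of at most $\lambda k$ colors such that, for at least a fraction $1/\lambda$ of the members $I$ of $\cI$, at least $a$ colors in $F$ are $a$-popular at $l$ on $I$.
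\end{lemma}

\begin{proof}
Let $B$ be the set of vertices without this property, and suppose that $|B|>n^{2/5}$. We choose distinct $l_1,\dots,l_\lambda\in B$ in turn. Given $l_1,\dots,l_q$ and a vertex $i$ different from them, put $D_i^q=\{c(l_1,i),\dots,c(l_q,i)\}$. For $I\in\cI$, let
\[
I^q=\{i\in I\setminus\{l_1,\dots,l_q\}\mid |D_i^q|=q\},\qquad
I^q_S=\{i\in I^q\mid D^q_i\cap S=\varnothing\}.
\]
We will arrange that
\begin{equation}\label{eq:avoid}
|I^q_S|\ge 2^{-q(\lambda a+\lambda+1)}|I|\qquad\text{for all }I\in\cI\text{ and }|S|\le\lambda a.
\end{equation}
Since $\lambda(\lambda a+\lambda+1)\le3\lambda^2a\le L/20$, the right side is at least $n^{-1/20}|I|$ for every $q\le\lambda$.

The case $q=0$ is trivial. Suppose that~\eqref{eq:avoid} holds for some $q<\lambda$. Taking $S=\varnothing$ shows that $|I^q|\ge n^{1/2}$. So (T3) applies to $I^q$ and the sets $D_i^q$, and its size conditions hold whenever $|S|\le\lambda a$. As $I$ ranges over $\cI$, at most $n^{1/10}n^{1/4}$ exceptional vertices arise. Choose $l_{q+1}\in B$ different from these and from $l_1,\dots,l_q$. By (S1), each vertex $i$ counted in (T3) has $c(l_{q+1},i)\notin S\cup D_i^q$, and so lies in $I^{q+1}_S$. This gives~\eqref{eq:avoid} for $q+1$.

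Now take a maximal set $K$ of further vertices such that all the colors $c(l_q,i)$, for $q\in[\lambda]$ and $i\in K$, are distinct. Let $F$ be the set of these colors. Lemma~\ref{lem:rainbow} gives $|F|\le\lambda k$. By maximality, $D_i^\lambda$ meets $F$ whenever $|D_i^\lambda|=\lambda$.

Each $l_q$ lies in $B$, so it has $a$ or more $a$-popular colors in $F$ on less than a fraction $1/\lambda$ of the members of $\cI$. Hence there is a single $I\in\cI$ on which every $l_q$ has fewer than $a$ such colors. Let $S$ collect these colors for all $q$, so that $|S|\le\lambda a$. Every $i\in I_S^\lambda$ is joined to some $l_q$ by a color in $F\setminus S$, and that color is not $a$-popular at $l_q$ on $I$. Thus
\[
|I_S^\lambda|\le\lambda\cdot\lambda k\cdot2^{-4\lambda^2a}|I|<2^{-3\lambda^2a}|I|,
\]
which contradicts~\eqref{eq:avoid}.
\end{proof}

Taking $\cI$ to have one member gives the following.

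\begin{corollary}\label{cor:popular}
If $I$ is large and $1\le a\le L/\lambda^4$, then all but at most $n^{2/5}$ vertices have at least $a$ colors that are $a$-popular on $I$.
\end{corollary}

\subsection{The obstruction}

We now split the vertex set repeatedly into color classes. A short list of colors cannot lose many members at every split. At a split where few are lost, we will find the configuration excluded by (T4).

\begin{theorem}\label{thm:obstruction}
If $\cH$ is typical, there is no star coloring over $\cH$. Consequently $\pi_n\le2^{-L^3/\lambda^{20}}$.
\end{theorem}

\begin{proof}
Suppose that $c$ is a star coloring. Let $\Sigma=[h]\times[\ell]$, and consider the tree of words over $\Sigma$ of length at most $\lambda$. It has at most $n^{1/10}$ nodes.

\smallskip
\emph{Step 1: a tree of large sets.} We construct
\begin{itemize}
\item vertices $j_{rq}$ for $0\le r<\lambda$ and $q\in[h]$,
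\item a large set $I_\rho$ for each node $\rho$, with $I_\rho=\Omega$ at the root, and
\item large sets $\Lambda_1,\dots,\Lambda_m$ and pairwise distinct colors $w_{rqp}$, for $p\in[m]$,
\end{itemize}
with the following two properties.
\begin{enumerate}
\item If $\rho$ has length $r<\lambda$ and $q\in[h]$, the sets at the $\ell$ children $\rho(q,\nu)$ are the sets $I_\rho(j_{rq},s)$, where $s$ runs through a set $P_{\rho q}$ of $\ell$ colors.
\item Every vertex of $\Lambda_p$ is joined to $j_{rq}$ by the color $w_{rqp}$.
\end{enumerate}

Start with every $\Lambda_p=\Omega$, and put $a=\lambda hm=\lambda^6m$. Choose the $j_{rq}$ one at a time, in order of increasing $r$. We require $j_{rq}$ to have at least $\ell$ colors that are $\ell$-popular on $I_\rho$, for each $\rho$ of length $r$. We also require it to have at least $a$ colors that are $a$-popular on each current set $\Lambda_p$. By Corollary~\ref{cor:popular}, these demands exclude at most $(n^{1/10}+m)n^{2/5}<n$ vertices.

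Let $P_{\rho q}$ consist of $\ell$ of the $\ell$-popular colors on $I_\rho$. Then, for each $p$ in turn, let $w_{rqp}$ be an $a$-popular color at $j_{rq}$ on $\Lambda_p$ that differs from all the colors $w$ chosen earlier. There are fewer than $a$ of those, so this is possible. Replace $\Lambda_p$ by $\Lambda_p(j_{rq},w_{rqp})$.

All sets remain large during this process, because
\[
|I_\rho|\ge 2^{-4\lambda^3\ell}n\ge n^{1-4/\lambda},\qquad
|\Lambda_p|\ge2^{-4\lambda^2a\cdot\lambda h}n=2^{-4\lambda^{14}m}n\ge n^{1-4/\lambda}.
\]

\smallskip
\emph{Step 2: a node at which few colors are lost.} Apply Lemma~\ref{lem:popular}, with parameter $\ell$, to the family $(I_\tau)_{\tau\in\Sigma^\lambda}$. Each $\Lambda_p$ is large, so it contains a vertex $l_p$ that is not exceptional. Let $F_p$ be the corresponding set of at most $\lambda k$ colors.

Say that $(p,u)$ \emph{occurs} at a node $\rho$ if $I_\rho(l_p,u)\neq\varnothing$. If it occurs at a node, then it occurs at all ancestors of that node. Call an internal node \emph{thick} for $(p,u)$ if $(p,u)$ occurs at $3/4$ or more of its children, and \emph{thin} otherwise.

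Let $\tau\in\Sigma^\lambda$ be uniformly random, with initial segments $\tau_0,\dots,\tau_\lambda=\tau$. Fix $(p,u)$, and let $\theta_r$ be the number of thin nodes among $\tau_0,\dots,\tau_{r-1}$. Define $Y_r=(4/3)^{\theta_r}$ if $(p,u)$ occurs at $\tau_r$, and $Y_r=0$ otherwise. Considering thick and thin $\tau_r$ separately shows that $\E Y_{r+1}\le\E Y_r$. Hence $\E Y_\lambda\le1$.

For fixed $p$, the probability that some $(p,u)$ with $u\in F_p$ occurs at $\tau$ and has $\theta_\lambda\ge\lambda/2$ is therefore at most
\[
\lambda k\,(3/4)^{\lambda/2}\le\frac1{2\lambda}.
\]
By the choice of $F_p$, with probability at least $1/\lambda$ there are $\ell$ colors $u\in F_p$ such that $(p,u)$ occurs at $\tau$. So with probability at least $1/(2\lambda)$ there are $\ell$ colors $u$, for each of which more than half of the nodes $\tau_0,\dots,\tau_{\lambda-1}$ are thick.

When this happens, averaging shows that at least a third of these nodes are thick for at least $\ell/4$ of the $\ell$ colors. Now choose $r\in\{0,\dots,\lambda-1\}$ uniformly and independently of $\tau$. For each $p$, with probability at least $1/(6\lambda)$, the node $\tau_r$ is thick for $(p,u)$ for at least $\ell'$ colors $u$. Taking expectations, we find one node $\rho$ that has this property for at least $m'$ indices $p$. After renumbering, we have sets $U_1,\dots,U_{m'}$ of $\ell'$ colors such that $\rho$ is thick for $(p,u)$ whenever $u\in U_p$.

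\smallskip
\emph{Step 3: the excluded configuration.} Let $r$ be the length of $\rho$. Its children correspond to the pairs $(q,s)$ with $q\in[h]$ and $s\in P_{\rho q}$. Suppose that $(p,u)$ occurs at the child $(q,s)$. Then there is a vertex $i$ with
\[
c(j_{rq},i)=s,\qquad c(l_p,i)=u.
\]
We also have $c(j_{rq},l_p)=w_{rqp}$ by property~(2). So (S2) gives $w_{rqp}su\in\cH$.

For each $p\in[m']$ and $u\in U_p$, thickness says that this holds for at least $3/4$ of the pairs $(q,s)$. The colors $w_{rqp}$ are distinct, so (T4) is violated.

The bound on $\pi_n$ now follows from Lemma~\ref{lem:star} and Proposition~\ref{prop:typical}.
\end{proof}

Since $\lambda^{20}=O((\log L)^{40})$, this gives the upper bound in Theorem~\ref{thm:main}.

\section{Mosaics that can be represented}

To see that the exponent~$3$ is correct, we build representations by adjoining witnesses one at a time. This is the usual construction from a flexible atom~\cite{Comer,Maddux06}, with a set of about $\log n$ colors taking the place of that atom.

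\begin{lemma}\label{lem:flexible}
Suppose that $F\subseteq\Omega$ satisfies the following:
\begin{enumerate}
\item every triple of colors from $F$ lies in $\cH$;
\item for any four pairs of colors $(a_i,b_i)$, some $f\in F$ has $a_ib_if\in\cH$ for all~$i$.
\end{enumerate}
Then $M_\cH$ has a countable representation.
\end{lemma}

\begin{proof}
Consider finite linearly ordered sets $X$ whose pairs of distinct points are colored by $\Omega$, subject to two conditions. Every triangle must give a triple in $\cH$, and every point must be joined to at most two earlier points by colors outside $F$. Set $c(x,x)=e$.

Suppose that $x,y\in X$ and $a,b\in\Omega$ satisfy $c(x,y)\in a\star b$. If $x=y$, this means that $a=b$. Adjoin a new last point $z$ with $c(x,z)=a$ and $c(y,z)=b$. Treat the remaining points $w$ in increasing order. Let $V_w$ consist of $x$, $y$, and the points $v<w$ with $c(v,w)\notin F$. Then $|V_w|\le4$, and $c(z,v)$ has already been defined for each $v\in V_w$. By~(2), we can choose $c(z,w)\in F$ so that every triangle $zvw$ with $v\in V_w$ gives a triple in $\cH$.

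If $x\ne y$, the triangle $zxy$ gives a triple in $\cH$ by hypothesis. Every other new triangle was either treated above or has all three colors in $F$, in which case~(1) applies. So both conditions are preserved.

Start from one point, and iterate so that every instance $(x,y,a,b)$ is eventually treated. Instances with $a=e$ or $b=e$ are witnessed by $x$ or $y$. The union is a representation.
\end{proof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, we have $\pi_n\ge2^{-(100L)^3/5}$.
\end{theorem}

\begin{proof}
Fix a set $F$ of $t=\lceil100L\rceil$ colors. Condition~(1) of Lemma~\ref{lem:flexible} has probability $2^{-\binom{t+2}{3}}$.

Given four pairs, each $f\in F$ that does not appear in them satisfies condition~(2) with probability at least $1/16$, and these events are independent. So~(2) fails with probability at most $n^8(15/16)^{t-8}=o(1)$. Condition~(2) is preserved when triples are added to $\cH$, so conditioning on~(1) does not decrease its probability. Thus
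\[
\pi_n\ge(1-o(1))\,2^{-\binom{t+2}{3}},
\]
and the claim follows because $\binom{t+2}{3}=(1+o(1))(100L)^3/6$.
\end{proof}

Some questions remain. Can the factor $(\log\log n)^{41}$ be removed from Theorem~\ref{thm:main}? The representations just constructed are infinite in general, so what proportion of finite relation algebras have a \emph{finite} representation? Finally, if each triple is present with probability $p$, how close to $1$ must $p$ be for $M_\cH$ to be representable with high probability?

\begin{thebibliography}{Mad06}

\bibitem[Bab85]{Babai}
L.~Babai, \emph{An anti-Ramsey theorem}, Graphs Combin. \textbf{1} (1985), 23--28.

\bibitem[Com84]{Comer}
S.~D. Comer, \emph{Combinatorial aspects of relations}, Algebra Universalis \textbf{18} (1984), 77--94.

\bibitem[HH02]{HH}
R.~Hirsch and I.~Hodkinson, \emph{Relation algebras by games}, North-Holland, 2002.

\bibitem[Kou]{Koussas}
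J.~Koussas, Ph.D. thesis, La Trobe University.

\bibitem[LL26]{LeLowen}
T.~Le and C.~Lowen, \emph{On the asymptotic behavior of finite hyperfields}, arXiv:2603.19205.

\bibitem[Lyn50]{Lyndon}
R.~C. Lyndon, \emph{The representation of relational algebras}, Ann. of Math. (2) \textbf{51} (1950), 707--729.

\bibitem[Mad82]{Maddux82}
R.~D. Maddux, \emph{Some varieties containing relation algebras}, Trans. Amer. Math. Soc. \textbf{272} (1982), 501--526.

\bibitem[Mad85]{Maddux85}
R.~D. Maddux, \emph{Finite integral relation algebras}, in: Universal algebra and lattice theory, Lecture Notes in Math. \textbf{1149}, Springer, 1985, 175--197.

\bibitem[Mad94]{Maddux94}
R.~D. Maddux, \emph{A perspective on the theory of relation algebras}, Algebra Universalis \textbf{31} (1994), 456--465.

\bibitem[Mad06]{Maddux06}
R.~D. Maddux, \emph{Relation algebras}, Elsevier, 2006.

\bibitem[McD89]{McDiarmid}
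C.~McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics, 1989, Cambridge Univ. Press, 148--188.

\bibitem[Mon64]{Monk}
J.~D. Monk, \emph{On representable relation algebras}, Michigan Math. J. \textbf{11} (1964), 207--210.

\bibitem[NR23]{NR}
S.~Nakamura and M.~L. Reyes, \emph{Categories of hypermagmas, hypergroups, and related hyperstructures}, arXiv:2304.09273.

\bibitem[RT12]{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012, 373--387.

\bibitem[Zie23]{Zieschang}
P.-H. Zieschang, \emph{Hypergroups}, Springer, 2023.

\end{thebibliography}

\end{document}
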